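\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}}
\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\m}[1]{{\mathbf{\uppercase{#1}}}}
\newcommand{\arr}{\rightsquigarrow}

\begin{document}

\title[Strongly abelian subvarieties]
{Strongly abelian subvarieties of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03C05; Secondary: 08A05, 08B15}
\keywords{Abelian algebra, compatible order, minimal variety,
  strongly abelian algebra, term condition}

\begin{abstract}
  Kearnes, Kiss and Szendrei proved that an abelian variety is affine
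  unless it has a nontrivial strongly abelian subvariety.
  We give a short proof that works directly from the term condition.
\end{abstract}

\maketitle

\section{Background}\label{back}

The subject of this note is the division of minimal abelian varieties
into affine ones and strongly abelian ones.
For locally finite varieties this division is part of the
classification found by Szendrei \cite{szendrei1,szendrei2} and by
Kearnes, Kiss and Valeriote \cite{kkv}.
The idempotent case was settled by Kearnes \cite{kearnes}.
Kearnes, Kiss and Szendrei removed all side conditions in
\cite[Theorem~3.13]{kksz}, by finding a nontrivial strongly abelian
subvariety in every nonaffine abelian variety.

Their proof, which is the only earlier one known to us, has three stages.
The first produces a nontrivial strongly abelian congruence.
It draws on the theory of idempotent Maltsev conditions, join terms and
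rectangular tolerances
\cite[Theorems~3.13, 3.21 and 5.25]{kearnes-kiss},
and on a theorem from commutator theory
\cite[Theorem~4.10]{kearnes-szendrei}.
(A variant of this stage in \cite{kksz-free} passes through congruence
modularity, and also depends on \cite{kearnes-kiss}.)
The second stage starts from \cite[Lemma~2.1]{kksz-free} and reaches,
after three successive quotients, an algebra that is shown to be
rectangular and then strongly abelian.
The third is a separate argument showing that, inside an abelian variety,
quotients of strongly abelian algebras are strongly abelian.

The proof given here uses none of these results.
It differs from the original in two ways.
First, we start from a compatible partial order instead of a strongly
abelian congruence. One application of the term condition in a free
algebra is enough to produce this order.
Second, a single lemma about quasiorders serves both to construct a
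strongly abelian algebra and to show that it generates a strongly
abelian variety.
That lemma adapts the calculation in the third stage of \cite{kksz}.
Remark~\ref{credit} lists what is borrowed.

\section{Terminology and notation}\label{prelim}

Boldface lowercase letters denote tuples.
A \emph{$1,1$-matrix} of an algebra $\m a$ is an array
\begin{equation}\label{matrix}
  \begin{bmatrix} p&q\\ r&s \end{bmatrix}
  =
  \begin{bmatrix}
    t(\wec a,\wec u)&t(\wec a,\wec v)\\
    t(\wec b,\wec u)&t(\wec b,\wec v)
  \end{bmatrix},
\end{equation}
with $t$ a term and $\wec a,\wec b,\wec u,\wec v$ tuples from $A$.
Letting $t$ be a polynomial gives nothing new, since its parameters can be
appended to both $\wec a$ and $\wec b$. We call $\m a$
\begin{itemize}
\item \emph{abelian} if $p=q$ implies $r=s$ in every $1,1$-matrix;
\item \emph{strongly abelian} if it is abelian and $q=r$ implies $r=p$
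  in every $1,1$-matrix;
\item \emph{affine} if it is abelian and has a \emph{Maltsev term}, that is,
  a term $m$ satisfying $m(x,x,y)\approx y$ and $m(x,y,y)\approx x$.
\end{itemize}
The second implication appears in \cite{kksz} with the conclusion $r=s$.
Interchanging the rows and also the columns turns one version into the other.
A variety is given one of these names when all of its members are.

The first implication is the \emph{term condition}. It says that in an
equality between two values of a term, arguments shared by the two sides
may be changed at will, provided they are changed in the same way on both
sides. We underline the arguments to be changed.

A \emph{quasiorder} is a reflexive and transitive relation. A binary
relation on $\m a$ is \emph{compatible} if it is a subuniverse of $\m a^2$.
Besides free algebras and Birkhoff's $\mathsf{HSP}$ Theorem, we need only
the following routine observations.
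\begin{enumerate}
\item[(A)] If a reflexive relation is preserved by all unary polynomials,
  then its transitive closure is a compatible quasiorder.
  (Change the arguments of an operation one at a time.)
\item[(B)] If $\sqsubseteq$ is a compatible quasiorder on $\m a$, then its
  \emph{symmetric part} $\theta={\sqsubseteq}\cap{\sqsupseteq}$ is a
  congruence, and $\sqsubseteq$ induces a compatible partial order on
  $\m a/\theta$.
\item[(C)] Let $E\subseteq A$ and $c,d\in A$. If
  $f(c)\in E\Leftrightarrow f(d)\in E$ for all unary polynomials $f$, then
  $E$ is a union of classes of the congruence generated by $(c,d)$.
  (By (A), the pairs with this property form a congruence, and taking
  $f(x)=x$ shows that $E$ is a union of its classes.)
\end{enumerate}

\section{Ordered and strongly abelian algebras}\label{main}

Let $\mathcal V$ be a nonaffine abelian variety.
We shall find in $\mathcal V$, in turn,
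\begin{enumerate}
\item[(I)] an algebra with a compatible partial order other than equality;
\item[(II)] a nontrivial strongly abelian algebra;
\item[(III)] a nontrivial strongly abelian subvariety.
\end{enumerate}

\begin{thm}\label{I}
  Every nonaffine abelian variety $\mathcal V$ has a member that admits
  a compatible partial order other than equality.
\end{thm}

\begin{proof}
Let $\m f$ be the free algebra of $\mathcal V$ on $x,y$, and let $R$ be the
subuniverse of $\m f^2$ generated by $(x,x)$, $(x,y)$ and $(y,y)$. Thus
\[
  R=\bigl\{\bigl(m(x,x,y),\,m(x,y,y)\bigr)\;\big|\;
  m\text{ is a ternary term}\bigr\}.
\]
Since $R$ contains $(x,x)$ and $(y,y)$, it is reflexive, and hence is
preserved by polynomials. Since $\mathcal V$ is abelian but not affine, it
has no Maltsev term, so $(y,x)\notin R$.

\begin{clm}\label{shortcut}
  If $(y,w)\in R$ and $(w,w')\in R$, then $(y,w')\in R$.
\end{clm}

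\cproof
Choose $m$ with $m(x,x,y)=y$ and $m(x,y,y)=w$. As $\m f$ is free, the first
equality is an identity of $\mathcal V$. Therefore
\[
  m(\underline{x},x,w)=w=m(\underline{x},y,y),
\]
and the term condition gives $m(y,x,w)=m(y,y,y)=y$.
We also have $m(y,y,w')=w'$, so
$(y,w')=m\bigl((y,y),(x,y),(w,w')\bigr)\in R$.
\cqed

\medskip

By (A), the transitive closure $\sqsubseteq$ of $R$ is a compatible
quasiorder, and $x\sqsubseteq y$. By the claim and induction,
$y\sqsubseteq w$ implies $(y,w)\in R$, so $y\not\sqsubseteq x$.
In the ordered quotient of $\m f$ given by (B), the class of $x$ is
therefore strictly below the class of $y$.
\end{proof}

For (II) and (III) we use a relation that records how far an algebra is
from being strongly abelian. On any algebra $\m b$, write $c\arr d$ if
\begin{equation}\label{arrow}
  c=t(\wec a,\wec v)=t(\wec b,\wec u)
  \qquad\text{and}\qquad
  d=t(\wec a,\wec u)
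\end{equation}
for some term $t$ and some tuples from $B$. In other words, some
$1,1$-matrix \eqref{matrix} has $q=r=c$ and $p=d$.
The relation $\arr$ is reflexive. It is preserved by unary polynomials,
because these carry $1,1$-matrices to $1,1$-matrices.
An abelian algebra is strongly abelian exactly when $\arr$ is equality.

\begin{lm}\label{quotient}
  Let $\m b$ belong to an abelian variety, and let $\sqsubseteq$ be a
  compatible quasiorder on $\m b$ that contains $\arr$.
  If $\theta$ is the symmetric part of $\sqsubseteq$, then $\m b/\theta$ is
  strongly abelian.
\end{lm}

\begin{proof}
The algebra $\m b/\theta$ is abelian, and its $1,1$-matrices are the images
of those of $\m b$. So we take a $1,1$-matrix \eqref{matrix} of $\m b$ with
$q\equiv_\theta r$, and must show that $r\equiv_\theta p$.

Let $\gamma$ be the congruence of $\m b^2$ generated by
$\bigl((p,q),(r,s)\bigr)$. The algebra $\m b^2$ has the $1,1$-matrix
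\[
  \begin{bmatrix}
    t\bigl((\wec a,\wec a),(\wec u,\wec v)\bigr)&
    t\bigl((\wec b,\wec b),(\wec u,\wec v)\bigr)\\[2pt]
    t\bigl((\wec a,\wec a),(\wec u,\wec u)\bigr)&
    t\bigl((\wec b,\wec b),(\wec u,\wec u)\bigr)
  \end{bmatrix}
  =
  \begin{bmatrix} (p,q)&(r,s)\\[2pt] (p,p)&(r,r) \end{bmatrix},
\]
and $\m b^2/\gamma$ is abelian, so $(p,p)\equiv_\gamma(r,r)$.
It therefore suffices to show that
$E=\{(c,c)\mid c\equiv_\theta p\}$ is a union of $\gamma$-classes.

We apply (C). A unary polynomial of $\m b^2$ has the form
$f(z,z')=\bigl(g(z,\wec w),g(z',\wec w')\bigr)$, where $g$ is a term and
$\wec w,\wec w'$ are tuples from $B$. By the term condition,
\begin{align*}
  &g\bigl(t(\underline{\wec a},\wec u),\wec w\bigr)
   =g\bigl(t(\underline{\wec a},\wec v),\wec w'\bigr)\\
  \Longleftrightarrow\quad
  &g\bigl(t(\underline{\wec b},\wec u),\wec w\bigr)
   =g\bigl(t(\underline{\wec b},\wec v),\wec w'\bigr).
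\end{align*}
That is, $f(p,q)$ lies on the diagonal of $B^2$ if and only if $f(r,s)$ does.
If neither does, then neither is in $E$.
Otherwise $f(p,q)=(c,c)$ and $f(r,s)=(d,d)$ for some $c,d\in B$.
From \eqref{arrow} and $q\equiv_\theta r$ we then get
\begin{align*}
  c=g(q,\wec w')=g(p,\wec w)&\;\arr\;
     g(q,\wec w)\equiv_\theta g(r,\wec w)=d,\\
  d=g(r,\wec w)=g(s,\wec w')&\;\arr\;
     g(r,\wec w')\equiv_\theta g(q,\wec w')=c.
\end{align*}
Hence $c\sqsubseteq d\sqsubseteq c$, which means that $c\equiv_\theta d$.
So $f(p,q)\in E$ if and only if $f(r,s)\in E$, as required.
\end{proof}

To obtain (II) from the lemma we need an algebra in which some element
cannot be reached from another along $\arr$. The order relation from (I) is
itself such an algebra.

\begin{thm}\label{II}
  Every nonaffine abelian variety $\mathcal V$ has a nontrivial strongly
  abelian member.
\end{thm}

\begin{proof}
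Take $\m a\in\mathcal V$ with a partial order $\le$ as in Theorem~\ref{I}.
Let $\m b$ be the subalgebra of $\m a^2$ with universe
$\{(a,a')\mid a\le a'\}$. The diagonal $D=\{(a,a)\mid a\in A\}$ is a
nonempty proper subset of $B$.

\begin{clm}\label{diagonal}
  If $c\in D$ and $c\arr d$ in $\m b$, then $d\in D$.
\end{clm}

\cproof
Write \eqref{arrow} in coordinates. We get a term $t$ and tuples from $A$
satisfying $\wec a\le\wec a'$, $\wec b\le\wec b'$, $\wec u\le\wec u'$ and
$\wec v\le\wec v'$ entry by entry, such that
\[
  c=\bigl(t(\wec a,\wec v),t(\wec a',\wec v')\bigr)
   =\bigl(t(\wec b,\wec u),t(\wec b',\wec u')\bigr)
\]
and $d=\bigl(t(\wec a,\wec u),t(\wec a',\wec u')\bigr)$.
Since $c\in D$, each of the chains
\[
  t(\wec a,\wec v)\le t(\wec a',\wec v)\le t(\wec a',\wec v'),
  \qquad
  t(\wec b,\wec u)\le t(\wec b,\wec u')\le t(\wec b',\wec u')
\]
has equal ends. Hence
$t(\wec a,\underline{\wec v})=t(\wec a',\underline{\wec v})$ and
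$t(\underline{\wec b},\wec u)=t(\underline{\wec b},\wec u')$.
Applying the term condition to each gives
$t(\wec a,\wec u)=t(\wec a',\wec u)=t(\wec a',\wec u')$, so $d\in D$.
\cqed

\medskip

Let $\sqsubseteq$ be the transitive closure of $\arr$ on $\m b$, and let
$\theta$ be its symmetric part. By (A) and Lemma~\ref{quotient},
$\m b/\theta$ is a strongly abelian member of $\mathcal V$.
By the claim, $\theta$ relates no element of $D$ to an element of
$B\setminus D$, so $\m b/\theta$ is nontrivial.
\end{proof}

A second use of the lemma gives (III).

\begin{thm}[Kearnes, Kiss and Szendrei]\label{III}
  Let $\mathcal V$ be an abelian variety. Its strongly abelian members form
  a subvariety, and this subvariety is nontrivial if $\mathcal V$ is not
  affine.
\end{thm}

\begin{proof}
Being strongly abelian is defined by implications between equations, so it
passes to subalgebras and products.
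Let $\m b\in\mathcal V$ be strongly abelian, and let $\theta$ be a
congruence of $\m b$. Since $\arr$ is equality on $\m b$,
Lemma~\ref{quotient} applies with $\theta$ itself as the quasiorder, and
shows that $\m b/\theta$ is strongly abelian.
The first assertion now follows from Birkhoff's Theorem, and the second
from Theorem~\ref{II}.
\end{proof}

\begin{cor}
  A minimal abelian variety that is not affine is strongly abelian. \qed
\end{cor}

\begin{remark}\label{credit}
The relation $R$ in the proof of Theorem~\ref{I} is the one used by
Hagemann and Mitschke \cite{hagemann-mitschke} to study congruence
$n$-permutability. The statement of that theorem already follows from known
results. By an observation attributed to Hagemann, a variety whose
compatible partial orders are all trivial is $n$-permutable for some $n$
(see \cite[Theorem~5.1]{oprsal}), and abelian algebras in such a variety
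are affine by \cite[Theorem~4.10]{kearnes-szendrei}.
Claim~\ref{shortcut} takes the place of both results.

In Lemma~\ref{quotient}, the congruence $\gamma$, the matrix of pairs and
the idea of following $\gamma$ along the diagonal come from the proof of
\cite[Lemma~3.6]{kksz}, which extends
\cite[Theorem~7.1]{mckenzie-valeriote}.
In \cite{kksz} the calculation is made in an algebra already known to be
strongly abelian. The change made here is to use the quasiorder
$\sqsubseteq$ in place of that assumption, so that the calculation can also
produce a strongly abelian algebra.

Finally, separating the diagonal from the rest of a compatible relation is
the idea behind \cite[Lemma~2.1]{kksz-free}, where the relation is a
strongly abelian congruence. Claim~\ref{diagonal} is a counterpart, for
partial orders, of the argument with ``Property~P'' in
\cite[Claim~3.4]{kksz}.
\end{remark}

\begin{thebibliography}{10}

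\bibitem{hagemann-mitschke}
J.~Hagemann and A.~Mitschke,
{\it On $n$-permutable congruences.}
Algebra Universalis {\bf 3} (1973), 8--12.

\bibitem{kearnes}
K.~A. Kearnes,
{\it Almost all minimal idempotent varieties are congruence modular.}
Algebra Universalis {\bf 44} (2000), 39--45.

\bibitem{kearnes-kiss}
K.~A. Kearnes and E.~W. Kiss,
{\sl The shape of congruence lattices.}
Mem.\ Amer.\ Math.\ Soc.\ {\bf 222} (2013), no.~1046.

\bibitem{kksz-free}
K.~A. Kearnes, E.~W. Kiss, and \'A.~Szendrei,
{\it Varieties whose finitely generated members are free.}
Algebra Universalis {\bf 79} (2018), no.~1, Paper~3.

\bibitem{kksz}
K.~A. Kearnes, E.~W. Kiss, and \'A.~Szendrei,
{\it Minimal abelian varieties of algebras,~I.}
Internat.\ J.\ Algebra Comput.\ {\bf 31} (2021), no.~2, 205--217.
Numbering as in arXiv:1912.05653.

\bibitem{kkv}
K.~A. Kearnes, E.~W. Kiss, and M.~A. Valeriote,
{\it Minimal sets and varieties.}
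Trans.\ Amer.\ Math.\ Soc.\ {\bf 350} (1998), no.~1, 1--41.

\bibitem{kearnes-szendrei}
K.~A. Kearnes and \'A.~Szendrei,
{\it The relationship between two commutators.}
Internat.\ J.\ Algebra Comput.\ {\bf 8} (1998), 497--531.

\bibitem{mckenzie-valeriote}
R.~McKenzie and M.~A. Valeriote,
{\sl The structure of decidable locally finite varieties.}
Progress in Mathematics {\bf 79}, Birkh\"auser, Boston, 1989.

\bibitem{oprsal}
J.~Opr\v{s}al,
{\it Taylor's modularity conjecture and related problems for idempotent
varieties.}
Order {\bf 35} (2018), 433--460.
Numbering as in arXiv:1602.08639.

\bibitem{szendrei1}
\'A.~Szendrei,
{\it Strongly abelian minimal varieties.}
Acta Sci.\ Math.\ (Szeged) {\bf 59} (1994), 25--42.

\bibitem{szendrei2}
\'A.~Szendrei,
{\it Maximal non-affine reducts of simple affine algebras.}
Algebra Universalis {\bf 34} (1995), 144--174.

\end{thebibliography}

\end{document}
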